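\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bdd}{\partial}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Proposed Andrews--Curtis counterexamples thickened}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A balanced presentation of the trivial group is the spine of a contractible $5$-manifold, whose boundary is a homotopy $4$-sphere. When no Andrews--Curtis trivialization is known, it is seldom known whether this sphere is standard. Gompf showed that it is standard for the Akbulut--Kirby presentations. Scharlemann later described those examples by twisting along a torus in a Seifert fibered $3$-manifold.

Here the torus is freed from the $3$-manifold, and the twist then applies to every presentation that is trivial for the same reason as that of Akbulut and Kirby. For any word $w$ and any integers with $pl-qk=\pm1$, the presentation $\langle a,b \mid a^p=b^q,\ w^{-1}a^kw=b^l\rangle$ thickens to the $5$-ball and so gives the standard $S^4$. The same follows for all Miller--Schupp presentations of height one.
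\end{abstract}

\maketitle

In 1965 Andrews and Curtis \cite{AC} pointed out that a balanced presentation $\PP$ of the trivial group can be thickened to a contractible $5$-manifold $V(\PP)$. It is a ball if $\PP$ can be trivialized by the moves that now carry their names. When $\PP$ resists those moves, the boundary $\Sigma(\PP)=\bdd V(\PP)$ is a homotopy $4$-sphere with no visible reason to be standard. Akbulut and Kirby \cite{AK} drew attention to one such presentation, and in 1991 Gompf \cite{Go1} dealt with the family to which it belongs:

\begin{thm}[Gompf]\label{thm:gompf}
If $\PP=\langle a,b\mid a^n=b^{n+1},\ aba=bab\rangle$ then $\Sigma(\PP)$ is diffeomorphic to $S^4$.
\end{thm}

The proof that these groups are trivial uses very little. One relation makes a power of $a$ central, and the other makes $a$ conjugate to $b$. So let $w$ be \emph{any} word in $a$ and $b$, let $p,q,k,l$ be integers with $pl-qk=\pm1$, and consider
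\begin{equation}\label{eq:P}
\PP=\langle a,b\mid a^p=b^q,\ w^{-1}a^kw=b^l\rangle .
\end{equation}
Since $a^p$ is central, the $p$th power of the second relation reads $a^{pk}=b^{pl}$. But $a^{pk}=b^{qk}$, so $b=1$. Then $a^p=a^k=1$, so $a=1$. (The condition on $pl-qk$ is also necessary, as one sees by abelianizing.) Say that such a presentation is of \emph{Akbulut--Kirby type}. Gompf's examples have exponents $(p,q;k,l)=(n,n+1;1,1)$ and $w=ba$.

This raises two questions:
\begin{itemize}
\item Does Theorem \ref{thm:gompf} survive when $aba=bab$ is replaced by an arbitrary relation $w^{-1}aw=b$? This would include the relation of any $2$-bridge knot group, and an infinite part of the Miller--Schupp family \cite{MS}.
\item Does it survive for arbitrary exponents as well?
\end{itemize}
Both are cases of the old problem of whether $\Sigma(\PP)$ is always standard. We answer both.

\begin{thm}\label{thm:main}
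If $\PP$ is any presentation of Akbulut--Kirby type, then $\Sigma(\PP)$ is diffeomorphic to $S^4$ and $V(\PP)$ is diffeomorphic to $B^5$.
\end{thm}

The problem for arbitrary balanced presentations is not settled here. Section \ref{sect:limits} says where the method stops.
\bigskip

Earlier results on these presentations go through handle structures on the $4$-ball. Gompf's handlebodies carry a second integer parameter, and so supply a sequence of words $w$. They were recast by Gompf, Scharlemann and Thompson \cite{GST} as two-component links, related to one another by a twist along a torus.

Scharlemann \cite{Sc} located that torus. Surgery on the square knot has periodic monodromy, and the torus is swept out by a curve that the monodromy preserves. The twist runs along a curve with framing $\pm1$, and the relation $a^n=b^{n+1}$ can be read off by following a circle through the twist.

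Meier and Zupan \cite{MZ} extended this to links containing the sum of any torus knot and its mirror image. Their links are indexed by rational numbers, and they reduce the index by twisting along two tori. Some of these links have since been simplified by direct calculation \cite{DPY,Di}. Different methods handle Calegari's spheres \cite{CK}, and some Miller--Schupp presentations have been trivialized outright \cite{Sh}.

In each of the twisting arguments the torus lies in a $3$-manifold, and the relators are whatever the geometry of that $3$-manifold allows. We know of no earlier result that permits an arbitrary word $w$.
\bigskip

We keep the idea of \cite{Sc}, a twist along a torus that is adapted to a Seifert fibration, but we look for the torus directly in $\Sigma(\PP)$. The picture has these features:
\begin{itemize}
\item The first relator describes a Seifert fibered $3$-manifold $E$. Away from two tori, $\bdd(E\times D^2)$ is the product of a $3$-manifold $U$ with the fiber.
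\item The second relator bounds one side of a pair of pants in $U$, and $w$ describes an arc in that surface. There is room in a $3$-manifold to embed any arc, so $w$ plays no further role.
\item Surgery on the second relator creates a punctured $3$-sphere with a genus one Heegaard splitting. Its two meridians record the four exponents.
\item An unknot of framing $\pm1$ on the Heegaard torus lies on a torus $T\subset\Sigma(\PP)$. Twisting along $T$ leaves the manifold unchanged, but performs a step of a Euclidean algorithm on the exponents.
\end{itemize}
That such a twist is harmless is Gompf's fishtail lemma \cite{Go2}. Running a Euclidean algorithm by regluing goes back to Pao's work on circle actions \cite{Pa}, and the particular twists we use are among those that Montesinos \cite{Mo} extended over the complement of the unknotted torus. What is added here is the observation that the required configuration is present for every $w$.
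\bigskip

The paper runs as follows. Section \ref{sect:thick} recalls the thickening. Sections \ref{sect:fiber} and \ref{sect:second} build $\Sigma(\PP)$ one relator at a time, so that the exponents enter only through two Dehn fillings. Section \ref{sect:product} finds a product region joining the two fillings, and Section \ref{sect:torus} finds $T$ in that region. Theorem \ref{thm:main} is proved in Section \ref{sect:slopes}. Section \ref{sect:other} draws consequences, and Section \ref{sect:limits} lists what is left. All manifolds are smooth and orientable, and corners are rounded without comment.

\section{From presentation to $5$-manifold}\label{sect:thick}

Let $\PP=\langle x_1,\dots,x_m\mid r_1,\dots,r_m\rangle$ present the trivial group. To build $V(\PP)$, attach $m$ $1$-handles to $B^5$, and then attach $2$-handles along disjoint circles that spell the relators. We need three standard facts (see \cite{AC,GS}).

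First, the choices do not matter. Homotopic links in a $4$-manifold are isotopic, so the only real choice is between the two framings of each circle. Reparametrize the $i$th $1$-handle by the essential loop in $SO(4)$. This changes the framing of just those $r_j$ in which $x_i$ has odd exponent sum. The matrix of exponent sums is invertible mod $2$, so every change of framings can be achieved in this way.

Second, multiplying one relator by a conjugate of another is a handle slide. Adding a generator, together with a relator that defines it, introduces a canceling pair. Neither changes $V(\PP)$. Moreover, a $5$-dimensional handlebody with handles of index at most $2$ has the same fundamental group as its boundary. So once some of the $2$-handles have been attached, each remaining relator matters only as a conjugacy class in the group presented so far.

Third, a compact contractible $5$-manifold whose boundary is diffeomorphic to $S^4$ is diffeomorphic to $B^5$ \cite[\S9]{Mi}. So in Theorem \ref{thm:main} it is enough to identify $\Sigma(\PP)$.

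\section{The fiber structure given by the first relator}\label{sect:fiber}

Let $F=S^1\times S^1$, and let $y,h\in H_1(F)$ be the classes of the first and second factors. For a primitive class $\mu\in H_1(F)$, let $R_\mu$ be the solid torus with boundary $F$ and meridian $\mu$. Record the exponents of \eqref{eq:P} in the two classes
$$\mu=py-kh,\qquad \nu=qy-lh .$$
The condition $pl-qk=\pm1$ says exactly that $\mu,\nu$ is a basis of $H_1(F)$. The group $\pi_1(R_\mu)=H_1(F)/\mu$ has a generator $a$ for which $y=a^k$ and $h=a^p$. In the same way $\pi_1(R_\nu)$ has a generator $b$ for which $y=b^l$ and $h=b^q$.

Let $S$ be a pair of pants with boundary circles $\alpha$, $\beta$ and $\sigma$. View $S$ as the union of collars of $\alpha$ and $\beta$ with a band joining them. Let $\delta_0$ be the arc from $\alpha$ to $\beta$ that runs along the core of the band. We use $\delta_0$ to base $\beta$ at the initial point of $\delta_0$, so $\pi_1(S)$ is free on $\alpha$ and $\beta$.

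Parametrize $\alpha$ and $\beta$ by $S^1$. This identifies $\alpha\times S^1$ and $\beta\times S^1$ with $F$. Fill these two tori to get
$$E=R_\mu\cup(S\times S^1)\cup R_\nu .$$

\begin{lemma}\label{lemma:E}
The manifold $E$ has a handle decomposition that induces the presentation $\langle a,b\mid a^p=b^q\rangle$. In this group $\alpha=a^k$ and $\beta=b^l$, and for each word $w(a,b)$ there is an $\omega\in\pi_1(S)$ with
$$w^{-1}a^kw\,b^{-l}=\omega^{-1}\alpha\,\omega\,\beta^{-1}.$$
\end{lemma}

\begin{proof}
Absorb the collars of $\alpha\times S^1$ and $\beta\times S^1$ into the solid tori. What remains is the product of the band with $S^1$. Divide $S^1$ into two arcs $I_+$ and $I_-$, with $1$ in the interior of $I_+$. Over $I_+$ the band gives a $1$-handle that joins the solid tori. Over $I_-$ it gives a $2$-handle, attached along the fiber $h=a^p$ in one solid torus and the reversed fiber $h^{-1}=b^{-q}$ in the other.

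Since $\alpha$ and $h$ generate $\pi_1(R_\mu)$, the element $a$ is a product of powers of $\alpha$ and $h$. Likewise $b$ is a product of powers of $\beta$ and $h$. The fiber $h$ is central. So $w=\omega h^j$ for some word $\omega$ in $\alpha$ and $\beta$, and the factor $h^j$ has no effect on conjugation.
\end{proof}

So $E\times D^2$ is the $5$-manifold built from the two generators and the first relator. To see its boundary, write $C=\bdd D^2$ and let
$$U=\bdd(S\times D^2)-\inter\big((\alpha\cup\beta)\times D^2\big)=(S\times C)\cup(\sigma\times D^2).$$
This is the exterior of a two-component unlink in $S^3$, and $\bdd U=(\alpha\cup\beta)\times C$. Regrouping the pieces gives
\begin{equation}\label{eq:X}
\bdd(E\times D^2)=(R_\mu\times C)\cup(U\times S^1)\cup(R_\nu\times C).
\end{equation}
Each boundary component of $U\times S^1$ is a copy of $F\times C$. Fix a point $c_0\in C$ and regard $S=S\times\{c_0\}$ as a surface in $U$. Projection gives a retraction $U\to S$.

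\section{Pushing the second relator onto a surface}\label{sect:second}

Fix $\omega\in\pi_1(S)$, and fix a collar of $\bdd U$ that is the product of $C$ with collars of $\alpha$ and $\beta$ in $S$. The path $\omega\delta_0$ runs from $\alpha$ to $\beta$. It usually cannot be embedded in $S$, but it can be embedded in the $3$-manifold $U$. Choose a properly embedded arc $\delta\subset U$ that is homotopic to $\omega\delta_0$ rel endpoints, and that meets the collar of $\bdd U$ in two vertical arcs.

Take slightly longer collars of $\alpha$ and $\beta$ in $S$, and join them by a band that follows $\delta$. The result is an embedded pair of pants $G\subset U$. Two of its boundary circles are $\alpha$ and $\beta$. The third, which we call $\rho$, lies in the interior of $U$, outside the collar. Give the band a half twist, if necessary, so that $G$ can be oriented with
$$\bdd G=\alpha-\beta-\rho .$$
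Then $\rho$ is freely homotopic to $\alpha\,\omega\,\beta^{-1}\omega^{-1}$, which is conjugate to $\omega^{-1}\alpha\,\omega\,\beta^{-1}$.

Let $J=[-1,1]$ and choose a thin bicollar $G\times J\subset U$. Choose it to be a product in the collar of $\bdd U$, where $J$ is identified with an arc of $C$ centered at $c_0$. The identifications at $\alpha$ and at $\beta$ may have opposite orientations; this will not matter.

Extend $G$, with its bicollar, a little past $\rho$ by an annulus $\rho\times[0,1]$. Then
$$\rho\times B^3,\qquad\text{where } B^3=[0,1]\times J\times I_+ ,$$
is a framed tubular neighborhood of a circle in $U\times S^1$. It meets $G\times J\times S^1$ exactly in the face $\rho\times\{0\}\times J\times I_+$. Do surgery on this framed circle. That is, let $D$ be a disk with $\bdd D=\rho$ and put
$$Z=\big((U\times S^1)-\inter(\rho\times B^3)\big)\cup(D\times\bdd B^3).$$
The manifold $Z$ has the same boundary as $U\times S^1$. It depends on $\omega$, but \emph{not on the exponents}. For any basis $\mu,\nu$ of $H_1(F)$ define
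$$\Sigma_\omega(\mu,\nu)=(R_\mu\times C)\cup Z\cup(R_\nu\times C).$$

\begin{lemma}\label{lemma:model}
Let $\mu=py-kh$ and $\nu=qy-lh$ be a basis. Then $\Sigma_\omega(\mu,\nu)$ is diffeomorphic to $\Sigma(\PP)$, where $\PP$ is the presentation \eqref{eq:P} with $w=\omega(a^k,b^l)$. Conversely, for every $\PP$ of Akbulut--Kirby type, $\Sigma(\PP)$ is diffeomorphic to some $\Sigma_\omega(\mu,\nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:X}, $\Sigma_\omega(\mu,\nu)$ is the boundary of the manifold obtained from $E\times D^2$ by attaching a $2$-handle along a circle in the class $\omega^{-1}\alpha\,\omega\,\beta^{-1}$. Both statements now follow from Lemma \ref{lemma:E} and the first two facts of Section \ref{sect:thick}.
\end{proof}

From here on $\omega$ is fixed and is dropped from the notation.

\section{A product joining the two fillings}\label{sect:product}

The surgery caps off $G$ to form an annulus $A=G\cup D$ from $\alpha$ to $\beta$. We would like to sweep $A$ around the fiber, and so join the two copies of $F$ by a copy of $F\times[0,1]$. The surface $G$ can be swept all the way around, but $D$ can only be swept across $I_+$. It turns out that this is enough.

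To be precise, $Z$ contains $G\times J\times S^1$, and it contains the part $D\times\{0\}\times J\times I_+$ of $D\times\bdd B^3$. These meet along $\rho\times J\times I_+$. Their union is an embedded copy of $Y\times J$, where
$$Y=(G\times S^1)\cup(D\times I_+)=(A\times S^1)-\inter(D\times I_-).$$

The oriented circles $\alpha$ and $\beta$ are homologous in $A$. So we can identify $A$ with $S^1\times[0,1]$ in a way that extends their parametrizations. We may assume that their collars become $S^1\times[0,\epsilon]$ and $S^1\times[1-\epsilon,1]$, with $\epsilon<\frac13$. After an isotopy supported away from the collars, $D$ lies in $I'\times(\epsilon,1-\epsilon)$ for some arc $I'\subset S^1$.

Now $A\times S^1=F\times[0,1]$, and $Y$ is obtained from it by deleting the interior of a $3$-ball. That ball lies over the disk $I'\times I_-\subset F$. Let $F_0=F-\inter(I'\times I_-)$, a punctured torus. Then
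$$F_0\times[0,1]\subset Y .$$

The collar of $\bdd Z$ has two components, which we write as $F\times[0,\epsilon]\times C$ and $F\times[1-\epsilon,1]\times C$. By construction, $Y\times J$ meets them exactly in the parts that lie over the arcs $J\subset C$, and there the product structures agree. Let $\Pi$ be the surface formed from the two annuli $[0,\epsilon]\times C$ and $[1-\epsilon,1]\times C$ together with the strip $[0,1]\times J$. It is a pair of pants. Call its boundary circles
$$C_\alpha=\{0\}\times C,\qquad C_\beta=\{1\}\times C,\qquad C_* ,$$
where $C_*$ is the one that runs along both sides of the strip.

\begin{lemma}\label{lemma:product}
There is an embedded copy of $F_0\times\Pi$ in $Z$. It meets $\bdd Z$ in the standard copies of $F_0\times C_\alpha$ and $F_0\times C_\beta$.

For any basis $\mu,\nu$, the manifold $\Sigma(\mu,\nu)$ contains $B\times J$, where $B=R_\mu\cup Y\cup R_\nu$ is a punctured $3$-sphere. The intersection of $B\times J$ with $F_0\times\Pi$ is $F_0\times[0,1]\times J$.
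\end{lemma}

\begin{proof}
The copy of $F_0\times\Pi$ is the union of $F_0\times[0,1]\times J$ with the parts of the two collars that lie over $F_0$. The copy of $B\times J$ is the union of $Y\times J$ with $R_\mu\times J\subset R_\mu\times C$ and $R_\nu\times J\subset R_\nu\times C$. Their intersection is as stated because $Y\times J$ meets the collars only over $J$.

Restoring the deleted ball turns $B$ into $R_\mu\cup(F\times[0,1])\cup R_\nu$. This is the $3$-sphere, since the meridians $\mu$ and $\nu$ meet once.
\end{proof}

\section{Twisting along the torus $T$}\label{sect:torus}

Any primitive class in $H_1(F)$ is represented by a simple closed curve $v$ in the interior of $F_0$. Let $A_v\subset\inter F_0$ be an annular neighborhood of $v$. Let $\tau:F\to F$ be a Dehn twist about $v$, of either sign, supported in the interior of $A_v$.

Choose a collar $\Gamma$ of $C_*$ in $\Pi$ that misses $C_\alpha$, $C_\beta$ and the middle $[0,1]\times(-\frac12,\frac12)$ of the strip. Choose it so that over $[\frac13,\frac23]$ it consists of the two rectangles $[\frac13,\frac23]\times\{\frac12\le|s|\le1\}$. Let $C'$ be its inner boundary. Define
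$$T=v\times C',\qquad N=A_v\times\Gamma\cong T^2\times D^2 .$$
So $N$ lies in the interior of $Z$, and $T$ is a torus in $\bdd N$ that is parallel to the core of $N$. The face $A_v\times C'$ is a bicollar of $T$ in $\bdd N$. Let $\theta:\bdd N\to\bdd N$ be $\tau\times\mathrm{id}$ on this face and the identity elsewhere. This is the Dehn twist of $\bdd N$ along $T$ in the direction $v$.

We will see the effect of regluing $N$ by $\theta$ in two ways. The first is that it changes both fillings at once.

\begin{lemma}\label{lemma:change}
The manifold $\Sigma(\tau\mu,\tau\nu)$ is obtained from $\Sigma(\mu,\nu)$ by removing $N$ and regluing it by $\theta^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\Pi'$ be the closure of $\Pi-\Gamma$, a pair of pants with boundary $C_\alpha\cup C_\beta\cup C'$. Define a map $\Phi$ of $Z-\inter N$ to be $\tau\times\mathrm{id}$ on $A_v\times\Pi'$ and the identity elsewhere.

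The boundary of $A_v\times\Pi'$ has three parts. Near $\bdd A_v\times\Pi'$ the map $\tau\times\mathrm{id}$ is the identity. The part $A_v\times(C_\alpha\cup C_\beta)$ lies in $\bdd Z$, and the part $A_v\times C'$ lies in $\bdd N$. So $\Phi$ is a diffeomorphism of $Z-\inter N$.

On each component $F\times C$ of $\bdd Z$, the map $\Phi$ is $\tau\times\mathrm{id}$. Since $\tau$ extends to diffeomorphisms $R_\mu\to R_{\tau\mu}$ and $R_\nu\to R_{\tau\nu}$, the map $\Phi$ extends to a diffeomorphism
$$\Sigma(\mu,\nu)-\inter N\longrightarrow\Sigma(\tau\mu,\tau\nu)-\inter N .$$
On $\bdd N$ it is $\theta$.
\end{proof}

The second is that, for the right choice of $v$, the regluing changes nothing. For this we quote the fishtail lemma.

\begin{lemma}[{Gompf \cite[Lemma 2.2]{Go2}}]\label{lemma:fishtail}
Let $N=D^2\times S^1\times S^1$ be embedded in a $4$-manifold $W$. Suppose that an embedded disk $\Delta\subset W$ meets $N$ exactly in $\bdd\Delta$, and that $\bdd\Delta=\{z\}\times S^1$ for some $z\in\bdd D^2\times S^1$. Suppose also that the normal framing of $\Delta$ differs by $\pm1$ from the product framing of $\bdd\Delta$ in $\bdd N$.

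Remove $N$, and reglue it by any power of the Dehn twist of $\bdd N$ along $S^1\times S^1$ in the direction $\bdd\Delta$. Then the result is diffeomorphic to $W$.
\end{lemma}

The reason is that $N$ together with a neighborhood of $\Delta$ has as boundary a torus bundle whose monodromy is a Dehn twist about $\bdd\Delta$. The twist along a fiber can be undone by sliding once around the base.

\begin{lemma}\label{lemma:same}
If $v$ represents $\mu-\nu$, then removing $N$ from $\Sigma(\mu,\nu)$ and regluing it by $\theta^{\pm1}$ does not change the diffeomorphism type.
\end{lemma}

\begin{proof}
We find the disk required by Lemma \ref{lemma:fishtail} in the product $B\times J$ of Lemma \ref{lemma:product}.

Put $v_t=v\times\{t\}\subset F_0\times[0,1]\subset B$. The curve $v_{1/2}$ lies on a Heegaard torus of the $3$-sphere $R_\mu\cup(F\times[0,1])\cup R_\nu$, and it meets each of the two meridians once. So it is a $(1,\pm1)$ torus knot. It is unknotted, and it has linking number $\pm1$ with the parallel curves $v_t$. A disk that it bounds can be isotoped, rel boundary, off the deleted ball. So $v_{1/2}$ bounds an embedded disk $\Delta_0$ in the interior of $B$.

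Let
$$\Delta=\big(\Delta_0\times\{0\}\big)\cup\big(v_{1/2}\times[0,\tfrac12]\big)\subset B\times J .$$
By Lemma \ref{lemma:product} and the choice of $\Gamma$, the manifold $N$ meets $B\times J$ only at points whose $J$-coordinate satisfies $|s|\ge\frac12$. So $\Delta$ meets $N$ exactly in $\bdd\Delta=v_{1/2}\times\{\frac12\}$. This is the circle $v\times\{\mathrm{point}\}$ in $T\subset\bdd N$.

It remains to compare framings. Near $\bdd\Delta$, the hypersurface $\bdd N$ coincides with the slice $B\times\{\frac12\}$. In that slice the product framing is given by the parallel curves $v_t$.

On the other hand, push $\Delta_0$ off itself in $B$, and push $v_{1/2}$ along with it at every level $s\in[0,\frac12]$. This gives a disjoint parallel copy of $\Delta$. Its boundary is the push-off of $v_{1/2}$ in $B\times\{\frac12\}$ that has linking number zero. So the two framings differ by $\pm1$, and Lemma \ref{lemma:fishtail} applies.
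\end{proof}

\section{How the twist changes the exponents}\label{sect:slopes}

\begin{thm}\label{thm:move}
For every $\omega$ and every basis $\mu,\nu$ of $H_1(F)$,
$$\Sigma_\omega(2\mu-\nu,\ \mu)\ \cong\ \Sigma_\omega(\mu,\nu)\ \cong\ \Sigma_\omega(\nu,\ 2\nu-\mu).$$
\end{thm}

\begin{proof}
Take $v=\mu-\nu$. Then $\mu\cdot v=\nu\cdot v=-\mu\cdot\nu=\pm1$. So one of the two Dehn twists about $v$ adds $v$ to both $\mu$ and $\nu$, and the other subtracts $v$ from both. The resulting pairs are $(2\mu-\nu,\mu)$ and $(\nu,2\nu-\mu)$. Now combine Lemmas \ref{lemma:change} and \ref{lemma:same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:model} and the third fact of Section \ref{sect:thick}, it suffices to show that every $\Sigma_\omega(\mu,\nu)$ is $S^4$. Write $\mu=py-kh$ and $\nu=qy-lh$, and induct on $\max(|p|,|q|)$.

Suppose first that $|p|=1$. In the presentation given by Lemma \ref{lemma:model}, the first relator then defines $a$ as a power of $b$. Cancel this pair. What is left has one generator and one relator, of exponent sum $\pm(pl-qk)=\pm1$. These also cancel, so the thickening is $B^5$ and its boundary is $S^4$. The case $|q|=1$ is symmetric.

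Otherwise, since $p$ and $q$ are coprime, $|p|$ and $|q|$ are distinct and are both at least $2$. Changing the sign of $\mu$ or $\nu$ does not change the fillings, so assume that $p$ and $q$ are positive.

If $p<q$, use Theorem \ref{thm:move} to pass to the basis $(2\mu-\nu,\mu)$. This replaces $(p,q)$ by $(2p-q,p)$, and both $|2p-q|$ and $p$ are less than $q$. If $q<p$, pass instead to $(\nu,2\nu-\mu)$. This replaces $(p,q)$ by $(q,2q-p)$, and both $q$ and $|2q-p|$ are less than $p$. In either case the inductive hypothesis applies.
\end{proof}

For the exponents $(n,n+1;1,1)$ the curve $v$ is $\pm y$. The first move of Theorem \ref{thm:move} then lowers $n$ by one and leaves $w$ alone. Taking $w=ba$ recovers Theorem \ref{thm:gompf}.
\bigskip

\noindent{\bf Remark:} Here is one way to see what the twist accomplishes. Suppose that both relations had the same conjugator, so that they read $w^{-1}a^pw=b^q$ and $w^{-1}a^kw=b^l$. Then Andrews--Curtis moves would run the Euclidean algorithm and trivialize the presentation.

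In \eqref{eq:P} the element $w$ does commute with $a^p$, but only as a consequence of the first relation itself, and a relator may not be slid over itself. In $\Sigma(\PP)$ that commutation is carried by the embedded annulus $\delta\times S^1$. So it can be used geometrically, even though it is not available as a handle slide.

\section{Other presentations}\label{sect:other}

The best known supply of proposed Andrews--Curtis counterexamples is due to Miller and Schupp \cite{MS}:
$$MS(n,u)=\langle x,y\mid x^{-1}y^nx=y^{n+1},\ x=u\rangle ,$$
where $n\ge1$ and $u$ is any word in which $x$ has exponent sum zero. (In this section $x$ and $y$ are simply generators.) Say that $u$ has \emph{height one} if the exponent sums of $x$ in the initial segments of $u$ all lie in $\{0,-1\}$, or all lie in $\{0,1\}$. There is no bound on the length of such a word, or on the number of times $x$ occurs in it.

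\begin{cor}
If $u$ has height one, then $MS(n,u)$ thickens to $B^5$ and gives the standard $S^4$.
\end{cor}

\begin{proof}
In the first case $u$ is a word $W(a,b)$ in $a=x^{-1}yx$ and $b=y$. Add $a$ as a generator, with its defining relator, and rewrite the other two relations as $a^n=b^{n+1}$ and $x=W(a,b)$. Use the last of these to cancel $x$. What remains is
$$\langle a,b\mid a^n=b^{n+1},\ WaW^{-1}=b\rangle ,$$
which is of Akbulut--Kirby type.

In the second case $u$ is a word $W(a,b)$ in $a=y$ and $b=xyx^{-1}$. The same steps lead to the same presentation.
\end{proof}

Theorem \ref{thm:main} also supplies a new move on presentations with any number of generators.

\begin{cor}
Let $s$ and $t$ be any words in $x_1,\dots,x_m$, let $w$ be any word in $s$ and $t$, and suppose that $pl-qk=\pm1$. If
$$\mathcal Q=\langle x_1,\dots,x_m\mid s^p=t^q,\ w^{-1}s^kw=t^l,\ r_3,\dots,r_m\rangle$$
presents the trivial group, then $V(\mathcal Q)$ is diffeomorphic to the thickening of $\langle x_1,\dots,x_m\mid s,\ t,\ r_3,\dots,r_m\rangle$.
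\end{cor}

\begin{proof}
Add generators $a,b$ with relators $sa^{-1}$ and $tb^{-1}$, and rewrite the first two relations in terms of $a$ and $b$. Those two relations, with the generators $a$ and $b$, now build a $5$-ball by Theorem \ref{thm:main}.

So $V(\mathcal Q)$ is built from that ball, the $1$-handles $x_i$, and the remaining $2$-handles. The fundamental group of the ball with these $1$-handles is free on the $x_i$, and $a$ and $b$ are trivial in it. So the remaining attaching circles represent $s,t,r_3,\dots,r_m$.
\end{proof}

Unlike the $5$-dimensional thickening, a $4$-dimensional thickening of $\PP$ depends on many choices of knotting and framing. All of them are covered at once.

\begin{cor}
Let $W$ be a $4$-dimensional handlebody, with handles of index at most $2$, that induces a presentation of Akbulut--Kirby type. Then the double of $W$ is $S^4$, so $W$ embeds smoothly in $S^4$.
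\end{cor}

\begin{proof}
The product $W\times[0,1]$ is $V(\PP)$, and its boundary is the double of $W$.
\end{proof}

Finally, the freedom in $w$ is real, even when the exponents are fixed. The belt sphere of the second $2$-handle is a $2$-knot in $\Sigma(\PP)$, and we now know that it is a knot in the standard $S^4$. Its group is the torus knot group $\pi=\langle a,b\mid a^p=b^q\rangle$, and its meridian is $r=w^{-1}a^kw\,b^{-l}$. Suciu \cite{Su} found infinitely many $2$-knots that share the trefoil group. Here the number of different knots grows exponentially with the length of $w$.

\begin{cor}
Fix $p,q\ge2$ and $k,l$ with $pl-qk=\pm1$. There is a constant $c>0$ so that, for every $m\ge1$, the words
$$w=b^{j_1}a^{i_1}\cdots b^{j_m}a^{i_m},\qquad 0<i_1,\dots,i_m<p,\quad 0<j_1,\dots,j_m<q,$$
give at least $c\,\big((p-1)(q-1)\big)^m/m$ inequivalent smooth $2$-knots in $S^4$.
\end{cor}

\begin{proof}
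An equivalence of two such knots induces an automorphism of $\pi$ that carries one meridian to a conjugate of the other or of its inverse. It descends to the quotient $\Z_p*\Z_q$ of $\pi$ by its center.

The image of $r$ in this free product is cyclically reduced, has $4m+2$ syllables, and determines $w$. A conjugacy class contains at most $4m+2$ cyclically reduced words of this length, and the outer automorphism group of $\Z_p*\Z_q$ is finite. So each knot arises from at most a constant multiple of $m$ of the words.
\end{proof}

\section{Where the argument stops}\label{sect:limits}

Nothing above shows that a presentation of Akbulut--Kirby type can be trivialized by Andrews--Curtis moves. The diffeomorphism in Lemma \ref{lemma:fishtail} is not a sequence of slides of the given handles.

Nor does the argument reach all Miller--Schupp presentations. It depends on carrying the fiber $h$ along the whole of the second relator by an embedded annulus. When $u$ has greater height, some power of $y$ still commutes with $u$. But the resulting annulus is a multiple cover in places, and we do not know how to replace it by an embedded one. A short example that we cannot decide is
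$$\langle x,y\mid x^{-1}y^2x=y^3,\ y^{-1}x^2y=x^3\rangle .$$

\end{document}
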